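\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf i}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tet}{\mathrm{tet}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf On the Volume Conjecture for hyperbolic $3$-manifolds with both cusps and geodesic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Chen-Yang Volume Conjecture, together with an asymptotic formula for the Turaev-Viro invariants, for a class of hyperbolic $3$-manifolds that have both cusps and closed totally geodesic boundary. These are the manifolds with an ideal triangulation in which each cusp is made of two tetrahedra, no edge has both ends in cusps, and the compact edges have valence at least a universal constant. They include all but finitely many of the cusped manifolds in the classes $\mathcal M_{g,k}$ of Frigerio, Martelli and Petronio. The main ingredient is an exact evaluation of the part of the state sum that belongs to a cusp, obtained from the Fourier self-duality of the squared quantum $6j$-symbols. The same duality provides a holomorphic interpolation of the $6j$-symbols with an exact reflection symmetry.
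\end{abstract}

\tableofcontents

\section{Introduction}

The volume conjectures predict that the hyperbolic volume of a $3$-manifold can be read off from the growth of its quantum invariants. The first of them is due to Kashaev \cite{K}, and was recast in \cite{MM} as a statement about colored Jones polynomials. Chen and Yang \cite{CY} later found a version for the Turaev-Viro invariants, which also makes sense for manifolds with boundary of higher genus.

Let $M$ be a compact connected orientable $3$-manifold. We call $M$ \emph{hyperbolic} if, after its boundary tori are removed, it carries a complete hyperbolic metric of finite volume with totally geodesic boundary. For odd $r$, let $\TV_r(M)$ be its Turaev-Viro invariant at $q=e^{\frac{2\pi\ii}{r}}$.

\begin{conjecture}[{\cite[Conjecture 1.1]{CY}, \cite[Conjecture 1.1]{BG}}]\label{VC}
If $M$ is hyperbolic, then as $r\to\infty$ through odd integers,
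$$\frac{2\pi}{r}\log|\TV_r(M)|\longrightarrow\Vol(M).$$
\end{conjecture}

\begin{conjecture}[{cf.\ \cite[Conjectures 1.2 and 1.3]{BG}}]\label{AE}
If $M$ is hyperbolic, then there are constants $C>0$ and $b\in\mathbb R$, with $b$ depending only on the topology of $\partial M$, such that
$$|\TV_r(M)|=C\,r^{b}\,e^{\frac{r}{2\pi}\Vol(M)}\Big(1+O\Big(\frac1r\Big)\Big).$$
\end{conjecture}

Conjecture \ref{VC} is known for several families of cusped manifolds, among them the fundamental shadow link complements \cite{DKY,BDKY}. It is also known for families of closed manifolds, among them the integral fillings of the figure-$8$ knot \cite{O} and the long integral fillings of a fundamental shadow link \cite{Sh,MWYY}. For compact manifolds with geodesic boundary, Yang \cite{Y} proved a relative version with small cone angles. Very recently, Meng, Wu and Yang \cite{MWY} proved the conjecture itself, with an asymptotic formula, for the manifolds that have a one-edge ideal triangulation.

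There remain the manifolds that have both cusps and geodesic boundary. Ben Aribi and Gosselet \cite{BG} tested the conjectures numerically on six of them, but to our knowledge no case has been proved. This is the case we treat.

Call an edge of an ideal triangulation of $M$ \emph{compact} if neither of its ends lies on a boundary torus. Say that the triangulation has \emph{standard cusps} if every boundary torus consists of exactly two triangles of truncation, and no edge has both ends on boundary tori. The \emph{valence} of an edge is the number of edges of tetrahedra that are identified to it. Our main result is the following.

\begin{theorem}\label{main1}
There is a universal constant $K$ with the following property. Suppose that $\partial M$ consists of $k\geqslant1$ tori and one or more surfaces of genus at least $2$. Suppose that $M$ has an ideal triangulation with standard cusps in which every compact edge has valence at least $K$. Then $M$ is hyperbolic, and there is a $C>0$ such that, as $r\to\infty$ through odd integers,
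$$\TV_r(M)=(-1)^{\frac{r+1}{2}\chi(M)}\,C\,r^{\frac34\chi(\partial M)+\frac k2}\,e^{\frac{r}{2\pi}\Vol(M)}\Big(1+O\Big(\frac1r\Big)\Big).$$
In particular, Conjectures \ref{VC} and \ref{AE} hold for these manifolds.
\end{theorem}

There is no restriction on the number of edges, the number of cusps, or the proportion of tetrahedra that meet a cusp.

If $\partial M$ consists of one surface of genus $g\geqslant 2$ and $k$ tori, then an ideal triangulation of $M$ has at least $g+k$ tetrahedra. Frigerio, Martelli and Petronio \cite{FMP} denote by $\mathcal M_{g,k}$ the set of manifolds that attain this bound. They show that it is nonempty exactly when $g>k$, or $g=k$ is even, and that for each fixed $k$ its cardinality grows super-exponentially in $g$. From Theorem \ref{main1} we obtain

\begin{theorem}\label{main2}
The conclusion of Theorem \ref{main1} holds for all but finitely many manifolds in $\bigcup_{g\geqslant2,\,k\geqslant1}\mathcal M_{g,k}$.
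\end{theorem}

\begin{remark}
Conjecture 1.3 of \cite{BG} also proposes that $b$ is an affine function of $\chi(\partial M)$. For our manifolds this is true once $k$ is fixed, and Theorem \ref{main2} shows that $k$ has to be fixed.
\end{remark}

\begin{remark}
We do not compute $K$, and we do not identify $C$ with a torsion, as is done for one-edge manifolds in \cite{MWY}. The triangulations tested in \cite{BG} have larger cusps and are not covered by Theorem \ref{main1}.
\end{remark}

The difficulty comes from the cusps. Let $v_3$ and $v_8$ be the volumes of the regular ideal tetrahedron and octahedron. The largest terms of the state sum grow at the rate $v_8$ per tetrahedron, whereas the two tetrahedra of a standard cusp have total volume at most $5v_3$. So each cusp forces a cancellation at a rate of at least $2v_8-5v_3\approx2.25$, however large the other valences are. Moreover, the edge going into the cusp has infinite length, so the relevant saddle point for its color lies at infinity.

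We carry out the summation over this color exactly (Proposition \ref{exact}). The two tetrahedra contribute the square of a $6j$-symbol, to which we apply Barrett's Fourier duality \cite{B}. After the summation, only degenerate dual $6j$-symbols survive. Each is a single product of quantum factorials, and their squares grow at a rate of at most $5v_3$. Barrett's duality was used earlier by Belletti \cite{Be} in the study of volume conjectures for planar graphs.

A second cancellation occurs along the compact edges. That it is governed by the reflection $a\mapsto r-2-a$ of a color is an idea of Meng, Wu, Yang and Yang \cite{MWYY}, who proved a reflection symmetry of extended $6j$-symbols up to exponentially small errors. Exact reflection formulas were then given in \cite{MWY}. We obtain the symmetry in the form we need, for tetrahedra and for cusps, from the duality (Proposition \ref{key}). It turns the sum over each compact edge into a single contour integral (Lemma \ref{contour}).

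\section{Preliminaries}

This section fixes the notation and states the known results that we use.

\subsection{Quantum $6j$-symbols and Turaev-Viro invariants}

Let $r\geqslant5$ be odd, and put
$$I_r=\{0,2,\dots,r-3\},\qquad s=2\sin\frac{2\pi}{r},\qquad \epsilon=(-1)^{\frac{r+1}{2}},\qquad N=\frac{r-2}{2\pi}.$$
Let $[n]=\frac2s\sin\frac{2\pi n}{r}$ and $\{n\}!=s^n[n]!=\prod_{j=1}^n2\sin\frac{2\pi j}{r}$. Then $\{n\}!>0$ for $0\leqslant n<\frac r2$. Since $\{r-1\}!=-\epsilon r$, we have
\begin{equation}\label{compl}
\{n+1\}!\,\{r-2-n\}!=(-1)^n\epsilon r,\qquad 0\leqslant n\leqslant r-2.
\end{equation}

For $(a_1,a_2,a_3)\in I_r^3$ let $T=\frac{a_1+a_2+a_3}{2}$. We call $T-a_1$, $T-a_2$, $T-a_3$ and $r-2-T$ the \emph{slacks} of the triple. The triple is \emph{admissible} if its slacks are nonnegative. In that case let $P$ be the product of $\{n\}!$ over the four slacks $n$. We fix a square root $\sqrt P$ for each unordered admissible triple, taking it positive when $P>0$.

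A six-tuple $\boldsymbol a\in I_r^6$ is \emph{admissible} if the triples $(a_1,a_2,a_3)$, $(a_1,a_5,a_6)$, $(a_2,a_4,a_6)$ and $(a_3,a_4,a_5)$ are. Let $T_1,\dots,T_4$ and $P_1,\dots,P_4$ be the numbers attached to these triples, in this order, and let
$$Q_1=\tfrac{a_1+a_2+a_4+a_5}{2},\quad Q_2=\tfrac{a_1+a_3+a_4+a_6}{2},\quad Q_3=\tfrac{a_2+a_3+a_5+a_6}{2},\quad Q_4=r-2.$$
The sixteen slacks of the four triples are the numbers $Q_j-T_i$. Define
\begin{equation}\label{6j}
\langle\boldsymbol a\rangle=\frac sr\prod_{i=1}^4\sqrt{P_i}\ \sum_{m=\max T_i}^{\min Q_j}\frac{1}{\prod_{i=1}^4\{m-T_i\}!\prod_{j=1}^4\{Q_j-m\}!},
\end{equation}
and let $\langle\boldsymbol a\rangle=0$ if $\boldsymbol a$ is not admissible. This expression has the symmetries of the tetrahedron.

The usual quantum $6j$-symbol is the product of the sum
$$\sum_m\frac{(-1)^m[m+1]!}{\prod_{i=1}^4[m-T_i]!\prod_{j=1}^3[Q_j-m]!}$$
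with a square root of $(-1)^T[T-a_1]![T-a_2]![T-a_3]!/[T+1]!$ for each of its four triples. By (\ref{compl}), this sum is $\epsilon\frac rs$ times the sum in (\ref{6j}), and the radicand is $\epsilon\frac srP$. So the usual symbol and $\langle\boldsymbol a\rangle$ have the same square. In an ideal triangulation $\mathcal T$ with $|\mathcal T|$ tetrahedra there are $2|\mathcal T|$ faces, each occurring twice. The Turaev-Viro state sum therefore takes the form
\begin{equation}\label{TV}
\TV_r(M)=\epsilon^{|\mathcal T|}\sum_{\boldsymbol a}\prod_{e}[a_e+1]\prod_{\Delta\in\mathcal T}\langle\boldsymbol a_\Delta\rangle,
\end{equation}
where $\boldsymbol a$ runs over the colorings of the edges by $I_r$, and the four triples of $\boldsymbol a_\Delta$ are the colors on the faces of $\Delta$. This is the $\mathrm{SO}(3)$ version. The version with all colors, used in \cite{CY,BG}, differs from it by a power of $2$ that does not depend on $r$ \cite[Theorem 2.9]{DKY}, so our results hold for both.

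\subsection{Quantum factorials and hyperbolic volume}

Let $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$ be the Lobachevsky function. It is odd and $\pi$-periodic, and it extends holomorphically from $(0,\pi)$ to the strip $0<\re z<\pi$, where $\Lambda''(z)=-\cot z$.

\begin{lemma}\label{fact}
\begin{enumerate}[(1)]
\item Uniformly for $0\leqslant n\leqslant r-2$, we have $\log|\{n\}!|=-N\Lambda(n/N)+O(\log r)$.
\item There are holomorphic functions $\varphi_r$ on the strip $0<\re z<\pi$ such that $\varphi_r(n/N)=\{n\}!$ and, uniformly on compact sets,
$$\varphi_r(z)=\sqrt N\,\big(A_0(z)+O(N^{-1})\big)\,e^{-N\Lambda(z)}.$$
Here $A_0$ is holomorphic, nowhere zero, and positive on $(0,\pi)$.
\end{enumerate}
\end{lemma}

Part (1) is \cite[Proposition 4.1]{DK}. Part (2) is \cite[Lemma 3.1 and Proposition 2.15]{MWYY}, with $\varphi_r(z)=\mathsf b^{-1}S_{\mathsf b}((Nz+1)\mathsf b)$, where $\mathsf b=\sqrt{2/r}$ and $S_{\mathsf b}$ is the double sine function. These sources use $\frac{r}{2\pi}$ in place of $N$. The change affects only the error term in (1) and the amplitude in (2).

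Consider the simplex $\mathrm D=\{(\boldsymbol x,\boldsymbol y)\in\mathbb R_{\geqslant0}^4\times\mathbb R_{\geqslant0}^4\mid\sum x_i+\sum y_j=2\pi\}$ and the function
$$V(\boldsymbol x,\boldsymbol y)=\sum_{i=1}^4\Lambda(x_i)+\sum_{j=1}^4\Lambda(y_j)-\frac12\sum_{i,j=1}^4\Lambda(x_i+y_j).$$
To the $m$-th term of $\langle\boldsymbol c\rangle$ we attach the point of $\mathrm D$ with $x_i=(m-T_i)/N$ and $y_j=(Q_j-m)/N$. By Lemma \ref{fact} (1), this term, including the factor in front of the sum, has modulus
\begin{equation}\label{term}
e^{NV(\boldsymbol x,\boldsymbol y)+O(\log r)}.
\end{equation}
The numbers $\vartheta_e=c_e/N-\pi\in[-\pi,\pi]$ are affine functions on $\mathrm D$:
\begin{equation}\label{angles}
\begin{aligned}
\pi+\vartheta_1&=x_3+x_4+y_1+y_2,&\qquad \pi+\vartheta_4&=x_1+x_2+y_1+y_2,\\
\pi+\vartheta_2&=x_2+x_4+y_1+y_3,&\pi+\vartheta_5&=x_1+x_3+y_1+y_3,\\
\pi+\vartheta_3&=x_2+x_3+y_2+y_3,&\pi+\vartheta_6&=x_1+x_4+y_2+y_3.
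\end{aligned}
\end{equation}
Let $\mathrm D_H\subset\mathrm D$ be the set where $x_i+y_j\leqslant\pi$ for all $i,j$. For a point of $\mathrm D_H$, let $\Delta_{\boldsymbol\vartheta}$ be the truncated hyperideal tetrahedron with dihedral angles $|\vartheta_1|,\dots,|\vartheta_6|$ (see \cite{BB}), labeled so that the edges in each of the four triples meet at a \emph{vertex}. A vertex is ideal when its three angles add up to $\pi$. The volume is extended by continuity to the cases in which some angles vanish.

\begin{proposition}\label{vol}
\begin{enumerate}[(1)]
\item \emph{(\cite{C,U}, \cite[Appendix]{BDKY}, \cite[Section 3]{MWYY})} The maximum of $V$ over the points of $\mathrm D_H$ with given $\boldsymbol\vartheta$ is $\Vol(\Delta_{\boldsymbol\vartheta})$. On $\mathrm D_H$ we have $V\leqslant v_8$, with equality only when all $x_i$ and $y_j$ equal $\frac\pi4$.
\item \emph{(\cite[Proposition 2.10]{MWYY}, following \cite{BDKY})} There is a $\delta_1>0$ such that $\langle\boldsymbol c\rangle=O(e^{N(v_8-\delta_1)})$ whenever some slack of $\boldsymbol c$ exceeds $\frac{r-2}{2}$, that is, whenever the points attached to $\boldsymbol c$ lie outside $\mathrm D_H$.
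\end{enumerate}
\end{proposition}

We will also use the Schl\"afli formula $d\Vol=-\frac12\sum_e l_e\,d\theta_e$ for a truncated tetrahedron with edge lengths $l_e$ and dihedral angles $\theta_e$. It remains valid for deformations that keep an ideal vertex ideal, if the lengths at that vertex are measured from a horosphere \cite[Lemma 3.13]{Sc}.

\subsection{Fourier duality}

For $a,c\in I_r$ let $S(a,c)=\frac{2}{\sqrt r}\sin\frac{2\pi(a+1)(c+1)}{r}$. For $e\in\{1,\dots,6\}$ let $e^*=e\pm3$ be the index of the opposite edge.

\begin{proposition}[{\cite{B}, \cite[Proposition 4.3]{Be}}]\label{duality}
For every $\boldsymbol a\in I_r^6$,
$$\langle\boldsymbol a\rangle^2=\sum_{\boldsymbol c\in I_r^6}\langle\boldsymbol c\rangle^2\prod_{e=1}^6S(a_e,c_{e^*}).$$
\end{proposition}

If we place $c_{e^*}$ on the edge colored by $a_e$, then the four triples of $\boldsymbol c$ sit at the vertices of the tetrahedron. So $\Delta_{\boldsymbol\vartheta}$ is a geometric realization of the tetrahedron colored by $\boldsymbol a$, with angle $|\vartheta_{e^*}|$ at its $e$-th edge.

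\section{Weights of tetrahedra and of cusps}

Let $\mathcal T$ have standard cusps. No tetrahedron has two vertices on boundary tori, so each torus meets two distinct tetrahedra. Its triangulation has one vertex, and each side of one triangle is glued to a side of the other. Hence the six edges of these tetrahedra that go into the cusp form a single edge of $\mathcal T$. The other three edges of the first tetrahedron are compact, and are identified with the other three edges of the second.

We call such a pair a \emph{cusp block}, and we call a tetrahedron with no vertex on a torus a \emph{tetrahedral block}. Thus a block has three or six compact edges, which need not be distinct in $\mathcal T$.

\begin{definition}
The \emph{weights} of the two kinds of block are
$$f_{\tet}(a_1,\dots,a_6)=\langle a_1,\dots,a_6\rangle,\qquad f_{\cusp}(a_1,a_2,a_3)=\epsilon\sum_{b\in I_r}[b+1]\,\langle a_1,a_2,a_3,b,b,b\rangle^2.$$
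\end{definition}

For $a\in I_r$ put $\beta(a)=\frac{2\pi(a+1)}{r}-\pi\in(-\pi,\pi)$. The reflection $a\mapsto r-2-a$ becomes $\beta\mapsto-\beta$, and
\begin{equation}\label{lattice}
\cos\frac{r\beta(a)}{2}=0,\qquad\sin\frac{r\beta(a)}{2}=-\epsilon,\qquad\sin\beta(a)=-\frac s2[a+1].
\end{equation}
Let $\mu(\boldsymbol c)$ be the number of slacks of the triple $(c_1,c_2,c_3)$ that are zero. Define entire functions, even in each variable, by
\begin{align}
G_{\tet}(\beta_1,\dots,\beta_6)&=\frac{64}{r^3}\sum_{\boldsymbol c\in I_r^6}\langle\boldsymbol c\rangle^2\prod_{e=1}^6\cos(N\vartheta_{e^*}\beta_e),\label{Gtet}\\
G_{\cusp}(\beta_1,\beta_2,\beta_3)&=\frac{8}{sr^2}\sum_{\boldsymbol c\in I_r^6}\mu(\boldsymbol c)\langle\boldsymbol c\rangle^2\prod_{e=1}^3\cos(N\vartheta_{e^*}\beta_e).\label{Gcusp}
\end{align}

\begin{proposition}\label{exact}
For all colors in $I_r$, we have $f_{\tet}(\boldsymbol a)^2=G_{\tet}(\beta(\boldsymbol a))$ and $f_{\cusp}(\boldsymbol a)=G_{\cusp}(\beta(\boldsymbol a))$.
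\end{proposition}

\begin{proof}
Let $a,c\in I_r$ and $\vartheta=c/N-\pi$. The integer $c+1=\frac r2+N\vartheta$ is odd, so (\ref{lattice}) gives
\begin{equation}\label{Scos}
S(a,c)=-\frac{2}{\sqrt r}\sin\big((c+1)\beta(a)\big)=\frac{2\epsilon}{\sqrt r}\cos\big(N\vartheta\beta(a)\big).
\end{equation}
The first formula now follows from Proposition \ref{duality}. For the second, by Proposition \ref{duality} and (\ref{Scos}) it suffices to show that
\begin{equation}\label{delta}
\sum_{b\in I_r}[b+1]\,S(b,c_1)S(b,c_2)S(b,c_3)=\frac{\mu(\boldsymbol c)}{s\sqrt r}
\end{equation}
for every admissible triple $(c_1,c_2,c_3)$.

The summand is an even $r$-periodic function of $b+1$ that vanishes at $0$, and the numbers $\pm(b+1)$ represent each nonzero residue modulo $r$ once. So the sum is half of the sum over all residues. Writing the four sines as exponentials, we find that it equals
$$\frac{1}{2s\sqrt r}\sum_{\boldsymbol\sigma}\sigma_0\sigma_1\sigma_2\sigma_3,$$
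where $\boldsymbol\sigma\in\{\pm1\}^4$ runs over the sign vectors for which $r$ divides $\sigma_0+\sum_{e=1}^3\sigma_e(c_e+1)$. This number is even, so it must be divisible by $2r$. Up to an overall sign there are two cases.

If $\sigma_1=\sigma_2=\sigma_3=1$, the number is $2T+3+\sigma_0\in[2,2r]$. It is divisible by $2r$ exactly when $T=r-2$ and $\sigma_0=1$. If $\sigma_e=-1$ for exactly one $e\in\{1,2,3\}$, the number is $2(T-c_e)+1+\sigma_0\in[0,2r-2]$. It is divisible by $2r$ exactly when $T=c_e$ and $\sigma_0=-1$. In both cases the product of the signs is $1$. Thus each vanishing slack contributes $2$ to the sum over $\boldsymbol\sigma$, which proves (\ref{delta}).
\end{proof}

By a \emph{realization} of a tetrahedral block we mean a truncated hyperideal tetrahedron. A realization of a cusp block consists of two isometric truncated tetrahedra with one ideal vertex, in which the three edges at that vertex have the same length when measured from a horosphere. Its angle at a compact edge is the sum of the two dihedral angles there.

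Put $(n_B,v_B,p_B)=(6,v_8,\frac32)$ for $B=\tet$, and $(n_B,v_B,p_B)=(3,5v_3,1)$ for $B=\cusp$. The next proposition contains everything we need about the weights. It is proved in Section \ref{pfkey}.

\begin{proposition}\label{key}
There are constants $\rho\in(0,1)$ and $\lambda,\delta>0$ such that the following holds for $B\in\{\tet,\cusp\}$ and all large odd $r$. On a neighborhood of
$$\Omega_B=\{\boldsymbol\beta\in\mathbb C^{n_B}\mid|\re\beta_e|\leqslant\rho,\ |\im\beta_e|\leqslant\rho\text{ for all }e\}$$
there are holomorphic functions $F_B$, $A_B$ and $W_B$, the last two independent of $r$, with these properties.
\begin{enumerate}[(1)]
\item $F_B$ is even in each variable, and $f_B(\boldsymbol a)=F_B(\beta(\boldsymbol a))$ whenever $\beta(\boldsymbol a)\in\Omega_B$.
\item $F_B=N^{-p_B}\big(A_B+O(N^{-1})\big)e^{NW_B}$ uniformly on $\Omega_B$, and $A_B>0$ at purely imaginary points.
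\item $f_B(\boldsymbol a)=O(e^{N(v_B-\delta)})$ uniformly over the $\boldsymbol a$ with $|\beta(a_e)|\geqslant\frac\rho2$ for some $e$.
\item $W_B$ is even in each variable and real at purely imaginary points, $W_B(\boldsymbol 0)=v_B$, and $\re\mathrm{Hess}\,W_B\leqslant-2\lambda\,\mathrm{Id}$ on $\Omega_B$.
\item For each $\boldsymbol l\in(0,\rho]^{n_B}$, the block has a realization whose compact edges have lengths $l_e$ and angles $\theta_e=2\frac{\partial}{\partial l_e}W_B(\ii\boldsymbol l)$, and whose volume is $W_B(\ii\boldsymbol l)-\frac12\sum_e\theta_el_e$.
\end{enumerate}
\end{proposition}

We can now specify the constant of Theorem \ref{main1}. Take $K$ so large that $l_*=\frac{\pi}{\lambda K}$ satisfies
\begin{equation}\label{K}
l_*<\rho,\qquad 6\pi l_*\leqslant\frac\delta2,\qquad\pi l_*\leqslant\frac{\lambda\rho^2}{8}.
\end{equation}

\section{Computation of the Turaev-Viro invariants}

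From now on $\mathcal T$ is as in Theorem \ref{main1}, and implied constants may depend on it. Let $E$ be the set of compact edges, let $n=|E|$, and let $t$ be the number of tetrahedral blocks. There are $n+k$ edges and $t+2k$ tetrahedra, so
\begin{equation}\label{euler}
\tfrac12\chi(\partial M)=\chi(M)=n-t-k.
\end{equation}
For a vector $\boldsymbol z$ indexed by $E$ and a block $B$, let $\boldsymbol z_B$ be the list of its entries on the compact edges of $B$. We write $f_B$, $F_B$ and so on for the functions belonging to the kind of $B$. Summing (\ref{TV}) over the colors of the noncompact edges gives
$$\TV_r(M)=\epsilon^{t+k}\sum_{\boldsymbol a\in I_r^E}\prod_{e\in E}[a_e+1]\prod_Bf_B(\boldsymbol a_B).$$
For large $r$ choose $\rho_r\in[\frac\rho2,\rho]\cap\frac{2\pi}{r}\mathbb Z$. For $L\subset E$, let $Z_L$ be the part of the last sum in which $|\beta(a_e)|>\rho_r$ holds exactly for $e\in L$. Then
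\begin{equation}\label{split}
\TV_r(M)=\epsilon^{t+k}\sum_{L\subset E}Z_L.
\end{equation}

For $0<l\leqslant\rho$, let $\gamma(l)$ be the polygonal path through $-\rho_r$, $-\rho_r+\ii l$, $\rho_r+\ii l$ and $\rho_r$, in this order. Let
$$\omega(\beta)=\frac{\epsilon r}{2\pi\ii s}\,\frac{\sin\beta}{\cos\frac{r\beta}{2}}\,d\beta.$$

\begin{lemma}\label{contour}
If $G$ is even and holomorphic near the rectangle $|\re\beta|\leqslant\rho_r$, $|\im\beta|\leqslant l$, then
$$\sum_{a\in I_r,\ |\beta(a)|<\rho_r}[a+1]\,G(\beta(a))=\int_{\gamma(l)}G\,\omega.$$
\end{lemma}

\begin{proof}
The zeros of $\cos\frac{r\beta}{2}$ are the odd multiples of $\frac\pi r$. Those in the rectangle are the points $\pm\beta(a)$ with $a\in I_r$ and $|\beta(a)|<\rho_r$, and these points are distinct. By (\ref{lattice}), the residue of $G\omega$ at $\beta(a)$ is $-\frac{1}{2\pi\ii}[a+1]G(\beta(a))$. The form $G\omega$ is invariant under $\beta\mapsto-\beta$. So it has the same residue at $-\beta(a)$, and its integral over the positively oriented boundary of the rectangle is $-2\int_{\gamma(l)}G\omega$. The residue theorem gives the result.
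\end{proof}

Given $L$, let $\mathcal S_L$ be the set of blocks that have an edge in $L$. Call a compact edge \emph{frozen} if it belongs to a block in $\mathcal S_L$, and \emph{free} otherwise. There are at most $6|\mathcal S_L|$ frozen edges.

\begin{proposition}\label{ZL}
For any $\boldsymbol l\in(0,\rho]^E$,
$$Z_L=\sum\ \prod_{e\ \mathrm{frozen}}[a_e+1]\prod_{B\in\mathcal S_L}f_B(\boldsymbol a_B)\int\prod_{B\notin\mathcal S_L}F_B(\boldsymbol\beta_B)\prod_{e\ \mathrm{free}}\omega(\beta_e).$$
The sum is over the colorings of the frozen edges with $|\beta(a_e)|>\rho_r$ exactly for $e\in L$. In the integrand, $\beta_e=\beta(a_e)$ for frozen $e$, and $\beta_e$ runs over $\gamma(l_e)$ for free $e$.
\end{proposition}

\begin{proof}
A free edge belongs only to blocks outside $\mathcal S_L$. For these blocks, Proposition \ref{key} (1) replaces $f_B$ by $F_B$. The product of the $F_B$ is even in each $\beta_e$, so Lemma \ref{contour} applies to each free edge in turn.
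\end{proof}

\section{Asymptotics}

\subsection{The critical point and the hyperbolic structure}

We first record two consequences of Proposition \ref{key} (4). For real $\boldsymbol x,\boldsymbol y$ with $\boldsymbol x+\ii\boldsymbol y\in\Omega_B$,
\begin{gather}
\re W_B(\boldsymbol x+\ii\boldsymbol y)\leqslant W_B(\ii\boldsymbol y)-\lambda|\boldsymbol x|^2,\label{concave}\\
\frac{\partial}{\partial y_e}W_B(\ii\boldsymbol y)\geqslant2\lambda y_e\quad\text{if }y_e\geqslant0,\text{ with equality if }y_e=0.\label{monotone}
\end{gather}
Indeed, $W_B(\ii\boldsymbol y)$ is real, so the gradient of $\re W_B(\boldsymbol x+\ii\boldsymbol y)$ in $\boldsymbol x$ vanishes at $\boldsymbol x=\boldsymbol 0$. The bound on the Hessian then gives (\ref{concave}). The derivative in (\ref{monotone}) vanishes at $y_e=0$ by evenness, and its own derivative in $y_e$ is at least $2\lambda$.

For $\boldsymbol y\in[0,\rho]^E$ let
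$$\Phi(\boldsymbol y)=\sum_BW_B(\ii\boldsymbol y_B)-\pi\sum_{e\in E}y_e.$$
By Proposition \ref{key} (5), this is a co-volume function of the kind studied in \cite{LY}.

\begin{proposition}\label{crit}
The function $\Phi$ has a critical point $\boldsymbol l\in(0,l_*]^E$. The manifold $M$ is hyperbolic, and $\Phi(\boldsymbol l)=\Vol(M)$.
\end{proposition}

\begin{proof}
An occurrence of $e$ in a block contributes $1$ or $2$ to its valence, so $e$ has at least $\frac K2$ occurrences. By (\ref{monotone}), $\partial\Phi/\partial y_e\geqslant\lambda Ky_e-\pi$, with equality at $y_e=0$. This derivative is therefore negative at $y_e=0$ and positive for $y_e>l_*$. Hence a minimum point $\boldsymbol l$ of $\Phi$ on $[0,\rho]^E$ lies in $(0,l_*]^E$. Since $l_*<\rho$, it is a critical point.

Realize each block with the lengths $\boldsymbol l_B$, as in Proposition \ref{key} (5). A face with three compact edges is a right-angled hexagon, which is determined by their lengths. In a face with an ideal vertex, the two edges at that vertex have equal length. Such a face is symmetric and is determined by the length of its compact edge. So all face pairings are realized by isometries. In each cusp block, these isometries match up the horospherical triangles at a given distance from the truncation planes.

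The equation $\partial\Phi/\partial y_e=0$ says that the angles around the compact edge $e$ add up to $2\pi$. The angles around a noncompact edge are the six angles of two Euclidean triangles, so they also add up to $2\pi$. We obtain a hyperbolic metric with geodesic boundary, and it is complete because the horospherical triangles close up to Euclidean tori (see \cite{FP}). Summing the volumes of the blocks gives $\Vol(M)=\sum_BW_B(\ii\boldsymbol l_B)-\frac12\sum_e2\pi l_e=\Phi(\boldsymbol l)$.
\end{proof}

We use this $\boldsymbol l$ in Proposition \ref{ZL}.

\subsection{Estimate of the integrands}

\begin{lemma}\label{estimate}
There is a constant $p$ such that, for each $L$ and each coloring of the frozen edges, the product of all the factors in Proposition \ref{ZL} is $O(N^pe^{N\mathcal E})$ on the contour, where
$$\mathcal E=\Vol(M)-\frac\delta2|\mathcal S_L|+\sum_{e\ \mathrm{free}}\Big(\pi(l_e-\im\beta_e)-\lambda(\re\beta_e)^2\Big).$$
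Each term of the last sum is nonpositive, and it is at most $-\lambda\rho^2/8$ if $\beta_e$ lies on a vertical side of $\gamma(l_e)$.
\end{lemma}

\begin{proof}
Write $\beta_e=x_e+\ii y_e$, so that $0\leqslant y_e\leqslant l_e$ for all $e$. On the vertical sides of $\gamma(l_e)$ we have $|\cos\frac{r\beta_e}{2}|=\cosh\frac{ry_e}{2}$, by the choice of $\rho_r$. On the horizontal side it is at least $\sinh\frac{rl_e}{2}$. Since $\frac r2=\pi N+1$, the coefficient of $\omega(\beta_e)$ is $O(N^2e^{-\pi Ny_e})$.

For $B\notin\mathcal S_L$, (\ref{concave}) and (\ref{monotone}) give $\re W_B(\boldsymbol\beta_B)\leqslant W_B(\ii\boldsymbol l_B)-\lambda|\boldsymbol x_B|^2$. For $B\in\mathcal S_L$, we use Proposition \ref{key} (3) and $v_B=W_B(\boldsymbol 0)\leqslant W_B(\ii\boldsymbol l_B)$. Every free edge belongs to some block outside $\mathcal S_L$. So the total exponent, divided by $N$, is at most
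$$\Phi(\boldsymbol l)-\delta|\mathcal S_L|+\pi\sum_{e\ \mathrm{frozen}}l_e+\sum_{e\ \mathrm{free}}\big(\pi(l_e-y_e)-\lambda x_e^2\big).$$
By (\ref{K}), the third term is at most $6\pi l_*|\mathcal S_L|\leqslant\frac\delta2|\mathcal S_L|$. This proves the bound. Finally, a term of the last sum equals $-\lambda x_e^2$ on the horizontal side, and is at most $\pi l_*-\lambda\rho^2/4\leqslant-\lambda\rho^2/8$ on a vertical side.
\end{proof}

The number of colorings is polynomial in $r$, and $\mathcal S_L$ is nonempty if $L$ is. Hence we have

\begin{proposition}\label{other}
If $L\neq\emptyset$, then $Z_L=O\big(e^{N(\Vol(M)-\delta/4)}\big)$.
\end{proposition}

\subsection{Asymptotics of the leading term}

\begin{proposition}\label{leading}
We have $Z_\emptyset=\epsilon^nC_0\,N^{\frac32(n-t)-k}e^{N\Vol(M)}\big(1+O(N^{-1})\big)$, where
$$C_0=\frac{(2\pi)^{n/2}}{\sqrt{\det\mathrm{Hess}\,\Phi(\boldsymbol l)}}\prod_BA_B(\ii\boldsymbol l_B)\prod_{e\in E}e^{-l_e}\sinh l_e>0.$$
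\end{proposition}

\begin{proof}
For $L=\emptyset$ all edges are free. By Lemma \ref{estimate}, we may restrict the integral to the product of the horizontal sides, with an error of $O(e^{N(\Vol(M)-\lambda\rho^2/16)})$. Since $\frac{r}{\pi s}=N^2(1+O(N^{-1}))$, on a horizontal side we have
$$\omega(\beta)=\epsilon N^2\,\frac{e^{\ii\beta}\sin\beta}{\ii}\,e^{\ii\pi N\beta}\big(1+O(N^{-1})\big)\,d\beta.$$
By Proposition \ref{key} (2), the integral becomes
$$\epsilon^nN^{2n-\frac32t-k}\int_{[-\rho_r,\rho_r]^E+\ii\boldsymbol l}\bigg(\prod_BA_B(\boldsymbol\beta_B)\prod_{e\in E}\frac{e^{\ii\beta_e}\sin\beta_e}{\ii}+O(N^{-1})\bigg)e^{N\mathcal W(\boldsymbol\beta)}\,d\boldsymbol\beta,$$
where $\mathcal W(\boldsymbol\beta)=\sum_BW_B(\boldsymbol\beta_B)+\ii\pi\sum_e\beta_e$. Now $\mathcal W(\ii\boldsymbol y)=\Phi(\boldsymbol y)$, so $\ii\boldsymbol l$ is a critical point of $\mathcal W$ with value $\Vol(M)$ and Hessian $-\mathrm{Hess}\,\Phi(\boldsymbol l)$. By (\ref{concave}),
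$$\re\mathcal W(\boldsymbol x+\ii\boldsymbol l)\leqslant\Vol(M)-\lambda|\boldsymbol x|^2.$$
In particular, $\mathrm{Hess}\,\Phi(\boldsymbol l)$ is positive definite. Laplace's method gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{main1} and Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{crit}, $M$ is hyperbolic. By (\ref{split}) and Propositions \ref{other} and \ref{leading},
$$\TV_r(M)=\epsilon^{n+t+k}C_0\,N^{\frac32(n-t)-k}e^{N\Vol(M)}\big(1+O(N^{-1})\big).$$
By (\ref{euler}), the sign is $\epsilon^{\chi(M)}$ and the power of $N$ is $\frac34\chi(\partial M)+\frac k2$. Substituting $N=\frac{r}{2\pi}-\frac1\pi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $M\in\mathcal M_{g,k}$. It is shown in \cite{FMP} that in its triangulation with $g+k$ tetrahedra, each torus meets exactly two tetrahedra, at one vertex each. There are $k$ edges of valence $6$ joining the tori to the surface of genus $g$, and one compact edge, of valence $6g$. So Theorem \ref{main1} applies if $6g\geqslant K$. Since $k\leqslant g$, the remaining manifolds have a bounded number of tetrahedra, and there are finitely many of them.
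\end{proof}

\section{Even interpolation of the weights}\label{pfkey}

In this section we prove Proposition \ref{key}. We will take $F_{\cusp}=G_{\cusp}$ and $F_{\tet}=\sqrt{G_{\tet}}$. The asymptotics of both come from the following lemma. It is a form of the method of Poisson summation and saddle points used by Ohtsuki \cite{O}, and is proved in Appendix \ref{app}.

\begin{lemma}\label{laplace}
Let $\Gamma\subset\mathbb R^d$ be a lattice, let $\Gamma^*=\{\boldsymbol m\mid\boldsymbol m\cdot\Gamma\subset2\pi\mathbb Z\}$, and for each $r$ let $\Gamma_r$ be a translate of $N^{-1}\Gamma$. Let $\Psi_r$, $A$ and $h$ be holomorphic on a fixed neighborhood of $\boldsymbol 0\in\mathbb C^d$, with $\Psi_r=(A+O(N^{-1}))e^{Nh}$ uniformly and $A(\boldsymbol 0)>0$. Suppose that $h$ is real on $\mathbb R^d$ and has a nondegenerate local maximum there at $\boldsymbol 0$. For a sufficiently small closed ball $\mathcal B\subset\mathbb R^d$ centered at $\boldsymbol 0$, put
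$$\Sigma_r(\boldsymbol\zeta)=\sum_{\boldsymbol u\in\Gamma_r\cap\mathcal B}\Psi_r(\boldsymbol u)\,e^{\ii N\boldsymbol\zeta\cdot\boldsymbol u}.$$
\begin{enumerate}[(1)]
\item Uniformly for $\boldsymbol\zeta$ in a complex neighborhood of $\boldsymbol 0$,
$$\Sigma_r(\boldsymbol\zeta)=N^{d/2}\big(\widehat A(\boldsymbol\zeta)+O(N^{-1})\big)e^{N\widehat h(\boldsymbol\zeta)}.$$
Here $\widehat A$ is holomorphic, $\widehat A(\boldsymbol 0)>0$, and $\widehat h(\boldsymbol\zeta)$ is the value of $h(\boldsymbol u)+\ii\boldsymbol\zeta\cdot\boldsymbol u$ at its critical point near $\boldsymbol 0$.
\item On each compact subset of $\mathbb R^d\setminus\Gamma^*$, we have $\Sigma_r(\boldsymbol\zeta)=O(e^{N(h(\boldsymbol 0)-\eta)})$ for some $\eta>0$.
\end{enumerate}
\end{lemma}

Below we write $\phi_e=\vartheta_{e^*}$ for the angle paired with $\beta_e$ in (\ref{Gtet}) and (\ref{Gcusp}). For a function $U$ of $\boldsymbol\phi$, we define $\widehat U$ in the same way as $\widehat h$.

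\subsection{The tetrahedral block}

\begin{proposition}\label{tet}
Near $\boldsymbol\phi=\boldsymbol 0$, the function $U_{\tet}(\boldsymbol\phi)=2\Vol(\Delta_{\boldsymbol\vartheta})$ is real analytic and even in each variable, with a nondegenerate maximum $2v_8$ at $\boldsymbol 0$. Uniformly on a complex neighborhood of $\boldsymbol 0$,
$$G_{\tet}=N^{-3}\big(A_1+O(N^{-1})\big)e^{N\widehat U_{\tet}},$$
with $A_1$ holomorphic and $A_1(\boldsymbol 0)>0$.
\end{proposition}

\begin{proof}
By (\ref{6j}), $\langle\boldsymbol c\rangle^2$ is a sum over two indices $m$ and $m'$. Use the coordinates
$$\boldsymbol u=\Big(\boldsymbol\phi,\ \frac mN-\frac{7\pi}{4},\ \frac{m'}{N}-\frac{7\pi}{4}\Big),$$
which run over a translate of $N^{-1}((2\mathbb Z)^6\times\mathbb Z^2)$. Let $h(\boldsymbol u)$ be the sum of the values of $V$ at the two points of $\mathrm D$ attached to $m$ and $m'$. At $\boldsymbol u=\boldsymbol 0$ all coordinates of both points are $\frac\pi4$. By Proposition \ref{vol} (1), this is a maximum of $h$. It is nondegenerate because $\Lambda''(\frac\pi4)=-1$ and $\Lambda''(\frac\pi2)=0$.

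By the same proposition, maximizing $h$ over the last two variables gives $U_{\tet}$. So $U_{\tet}$ is analytic with a nondegenerate maximum at $\boldsymbol 0$. It is even in each variable because it depends only on the $|\phi_e|$. It follows that $\widehat h(\boldsymbol\beta,0,0)=\widehat U_{\tet}(\boldsymbol\beta)$, and that this function is even in each variable.

Since $|\phi_e|\leqslant\pi$, the product of the cosines in (\ref{Gtet}) is at most $e^{\pi N\sum|\im\beta_e|}$ in modulus. By (\ref{term}) and both parts of Proposition \ref{vol}, the terms with $\boldsymbol u$ outside a small ball $\mathcal B$ therefore contribute $O(e^{N(2v_8-\eta+\pi\sum|\im\beta_e|)})$ for some $\eta>0$. For small $\boldsymbol\beta$, this is exponentially smaller than $|e^{N\widehat U_{\tet}(\boldsymbol\beta)}|$.

A term of $\langle\boldsymbol c\rangle^2$ is $\frac{s^2}{r^2}$ times a quotient of sixteen factorials by sixteen factorials. On $\mathcal B$, Lemma \ref{fact} (2) writes it as $N^{-4}\Psi_r(\boldsymbol u)$, with $\Psi_r$ as in Lemma \ref{laplace}. Expand the cosines into exponentials, and apply Lemma \ref{laplace} (1) with $d=8$ and $\boldsymbol\zeta=(\pm\beta_1,\dots,\pm\beta_6,0,0)$. Every choice of signs gives the exponent $\widehat U_{\tet}(\boldsymbol\beta)$ and an amplitude that is positive at $\boldsymbol 0$. Adding these gives the result.
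\end{proof}

\subsection{The cusp block}

The slacks of $(c_1,c_2,c_3)$ are the numbers $Q_j-T_i$ with $(i,j)=(2,3)$, $(3,2)$, $(4,1)$ and $(1,4)$. So (\ref{Gcusp}) splits into four sums, one over the admissible $\boldsymbol c$ with $Q_j=T_i$ for each of these pairs.

Fix one of the four pairs. Then (\ref{6j}) has the single term $m=T_i=Q_j$, and $x_i=y_j=0$ at the attached point of $\mathrm D$. Denote the other coordinates by $\mathsf x_1,\mathsf x_2,\mathsf x_3$ and $\mathsf y_1,\mathsf y_2,\mathsf y_3$. Then
\begin{equation}\label{product}
\langle\boldsymbol c\rangle^2=\frac{s^2}{r^2}\,\frac{\prod_{i,j=1}^3\{N(\mathsf x_i+\mathsf y_j)\}!}{\prod_{i=1}^3\{N\mathsf x_i\}!\,\{N\mathsf y_i\}!},
\end{equation}
and on this face of $\mathrm D$ the function $2V$ equals
$$H=\sum_{i=1}^3\big(\Lambda(\mathsf x_i)+\Lambda(\mathsf y_i)\big)-\sum_{i,j=1}^3\Lambda(\mathsf x_i+\mathsf y_j).$$

\begin{lemma}\label{five}
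On the simplex $\mathsf x_i,\mathsf y_j\geqslant0$, $\sum\mathsf x_i+\sum\mathsf y_j=2\pi$, we have $H\leqslant5v_3$. Equality holds exactly when all six coordinates equal $\frac\pi3$, and this maximum is nondegenerate.
\end{lemma}

\begin{proof}
We use a decomposition into five ideal tetrahedra, which Springborn \cite{Sp} found for the volume of a tetrahedron with one ideal vertex. If $z_1+z_2+z_3\in\pi\mathbb Z$, then $D(z_1,z_2,z_3)=\sum\Lambda(z_i)$ is the signed volume of an ideal tetrahedron. So $D\leqslant v_3$, with equality exactly when all $z_i\equiv\frac\pi3\pmod\pi$. With indices modulo $3$,
$$H=\sum_{i=1}^3D(\mathsf x_i,\mathsf y_i,-\mathsf x_i-\mathsf y_i)+\sum_{j=1}^2D(-\mathsf x_1-\mathsf y_{1+j},-\mathsf x_2-\mathsf y_{2+j},-\mathsf x_3-\mathsf y_{3+j}).$$
Hence $H\leqslant5v_3$, with equality exactly when all coordinates are congruent to $\frac\pi3$ modulo $\pi$. As they are nonnegative and add up to $2\pi$, they then equal $\frac\pi3$. The Hessian there is negative definite because $\Lambda''(\frac\pi3)<0<\Lambda''(\frac{2\pi}{3})$.
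\end{proof}

For $\boldsymbol\phi\in\mathbb R^3$ near $\boldsymbol 0$, consider the truncated tetrahedra with one ideal vertex, with angles near $\frac\pi3$ at that vertex, and with angles $|\phi_1|,|\phi_2|,|\phi_3|$ on the opposite face. Let $U_{\cusp}(\boldsymbol\phi)$ be twice the maximum of their volumes.

\begin{proposition}\label{cusp}
\begin{enumerate}[(1)]
\item Near $\boldsymbol 0$, the function $U_{\cusp}$ is real analytic and even in each variable, with a nondegenerate maximum $5v_3$ at $\boldsymbol 0$. Uniformly on a complex neighborhood of $\boldsymbol 0$,
$$G_{\cusp}=N^{-1}\big(A_2+O(N^{-1})\big)e^{N\widehat U_{\cusp}},$$
with $A_2$ holomorphic and $A_2(\boldsymbol 0)>0$.
\item For every $\rho>0$ there is a $\delta>0$ such that $f_{\cusp}(\boldsymbol a)=O(e^{N(5v_3-\delta)})$ whenever $|\beta(a_e)|\geqslant\frac\rho2$ for some $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
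Consider one of the four sums. By (\ref{angles}), at the maximum of $H$ we have $|\vartheta_1|=|\vartheta_2|=|\vartheta_3|=\frac\pi3$ and $\vartheta_4=\vartheta_5=\vartheta_6=0$. The vanishing of the slack is an equation $\pm\vartheta_1\pm\vartheta_2\pm\vartheta_3=\pi$. Near the maximum it reads $|\vartheta_1|+|\vartheta_2|+|\vartheta_3|=\pi$, so $\Delta_{\boldsymbol\vartheta}$ has an ideal vertex. Nearby points lie in $\mathrm D_H$, and each is the only point of $\mathrm D$ with its value of $\boldsymbol\vartheta$. Thus $H=2\Vol(\Delta_{\boldsymbol\vartheta})$ there by Proposition \ref{vol} (1); this is also \cite[Lemma 4]{Sp}.

As coordinates $\boldsymbol u$, take $\boldsymbol\phi=(\vartheta_4,\vartheta_5,\vartheta_6)$ and the deviations of $\vartheta_1$ and $\vartheta_2$ from their values at the maximum. The vanishing slack determines $c_3$ as an even integer, so near $\boldsymbol 0$ these coordinates run over a translate of $N^{-1}(2\mathbb Z)^5$. Let $h(\boldsymbol u)=H$. In each of the four sums, maximizing $h$ over the last two variables gives $U_{\cusp}$. With Lemma \ref{five}, this proves the first assertion of (1).

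By (\ref{term}) and Lemma \ref{five}, the terms with $\boldsymbol u$ outside a small ball $\mathcal B$ contribute
\begin{equation}\label{outside}
O\big(e^{N(5v_3-\eta+\pi\sum|\im\beta_e|)}\big)
\end{equation}
for some $\eta>0$. On $\mathcal B$, (\ref{product}) and Lemma \ref{fact} (2) give $\frac{8}{sr^2}\langle\boldsymbol c\rangle^2=N^{-7/2}\Psi_r(\boldsymbol u)$, with $\Psi_r$ as in Lemma \ref{laplace}. Apply part (1) of that lemma with $d=5$ and $\boldsymbol\zeta=(\pm\beta_1,\pm\beta_2,\pm\beta_3,0,0)$. All four sums and all choices of signs give the exponent $\widehat U_{\cusp}(\boldsymbol\beta)$ and an amplitude that is positive at $\boldsymbol 0$. This proves (1).

For (2), we first observe that $V=0$ wherever some $\vartheta_e=\pm\pi$. By (\ref{angles}), two of the $x_i$ and two of the $y_j$ then vanish. If $x,x',y,y'$ are the other coordinates, then
$$-2V=\big(\Lambda(x+y)+\Lambda(x'+y')\big)+\big(\Lambda(x+y')+\Lambda(x'+y)\big)=0,$$
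because the two arguments in each bracket add up to $2\pi$. So there is an $\eta'>0$ such that $V\leqslant v_3$ wherever some $|\vartheta_e|\geqslant\pi-\eta'$.

Suppose that $|\beta(a_e)|\geqslant\pi-\eta'$ for some $e$. Then $|a_e/N-\pi|=\frac{r}{r-2}|\beta(a_e)|\geqslant\pi-\eta'$. The definition of $f_{\cusp}$ and (\ref{term}) give $|f_{\cusp}(\boldsymbol a)|\leqslant e^{2Nv_3+O(\log r)}$, which suffices.

Otherwise $\frac\rho2\leqslant\max_e|\beta(a_e)|\leqslant\pi-\eta'$. The vectors $\boldsymbol\zeta$ above then lie in a compact set disjoint from $\Gamma^*=\pi\mathbb Z^5$. In this case the bound follows from Proposition \ref{exact}, (\ref{outside}) and Lemma \ref{laplace} (2).
\end{proof}

\subsection{Proof of Proposition \ref{key}}

\begin{proof}[Proof of Proposition \ref{key}]
For the cusp block, let $F_{\cusp}=G_{\cusp}$, $A_{\cusp}=A_2$ and $W_{\cusp}=\widehat U_{\cusp}$. For the tetrahedral block, Proposition \ref{tet} shows that $G_{\tet}e^{-N\widehat U_{\tet}}$ has positive real part on a fixed neighborhood of $\boldsymbol 0$ when $r$ is large. Using the principal square root, let
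$$W_{\tet}=\tfrac12\widehat U_{\tet},\qquad A_{\tet}=\sqrt{A_1},\qquad F_{\tet}=e^{NW_{\tet}}\sqrt{G_{\tet}e^{-N\widehat U_{\tet}}}.$$
The functions $F_B$ and $W_B$ are even in each variable. Since $U_B$ is even, for small real $\boldsymbol l$ we have
\begin{equation}\label{legendre}
\widehat U_B(\ii\boldsymbol l)=\max_{\boldsymbol\phi\text{ near }\boldsymbol 0}\big(U_B(\boldsymbol\phi)+\boldsymbol l\cdot\boldsymbol\phi\big).
\end{equation}
So $\widehat U_B$ is real at purely imaginary points, and by evenness also at real points. The same is true of $G_B$, and hence of $A_B$. The Hessian of $\widehat U_B$ at $\boldsymbol 0$ is the inverse of that of $U_B$, so it is negative definite. This gives (2) and (4) for small $\rho$ and $\lambda$.

Part (1) for the cusp block is Proposition \ref{exact}. For the tetrahedral block, that proposition gives $f_{\tet}(\boldsymbol a)=\pm F_{\tet}(\beta(\boldsymbol a))$, and $F_{\tet}$ is positive at real points. If $\rho$ is small and $\beta(\boldsymbol a)\in\Omega_{\tet}$, then all slacks of $\boldsymbol a$ lie in $(0,\frac r2)$. All factorials in (\ref{6j}) are then positive, so $f_{\tet}(\boldsymbol a)>0$ and the sign is $+$.

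For (5), let $\boldsymbol l\in(0,\rho]^{n_B}$ and let $\boldsymbol\phi$ be the maximum point in (\ref{legendre}). Then $\phi_e=\frac{\partial}{\partial l_e}\widehat U_B(\ii\boldsymbol l)$, which is small, and positive by (\ref{monotone}). Also $\partial U_B/\partial\phi_e=-l_e$. Let $\Delta$ be the truncated tetrahedron with angles $\phi_e$ for which $U_B(\boldsymbol\phi)=2\Vol(\Delta)$. By the Schl\"afli formula, its compact edges have lengths $l_e$. In the cusp case, $\Vol(\Delta)$ is also critical under variations of the three angles at the ideal vertex that keep their sum equal to $\pi$. By the Schl\"afli formula again, the three edges there have equal length. So $\Delta$ realizes the tetrahedral block with $\theta_e=\phi_e$, and two copies of $\Delta$ realize the cusp block with $\theta_e=2\phi_e$. In both cases, the formulas in (5) follow from (\ref{legendre}).

Having fixed $\rho$, we choose $\delta$. Part (3) for the cusp block is Proposition \ref{cusp} (2). For the tetrahedral block it follows from (\ref{term}) and Proposition \ref{vol}, since $V<v_8$ on the compact subset of $\mathrm D_H$ where some $|\vartheta_e|\geqslant\frac\rho2$.
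\end{proof}

\appendix
\section{Proof of the technical lemma}\label{app}

\begin{proof}[Proof of Lemma \ref{laplace}]
We may assume that $h(\boldsymbol 0)=0$. Take $\mathcal B$ of radius at most $1$, inside the given neighborhood, and so small that $h<0$ on $\mathcal B\setminus\{\boldsymbol 0\}$. Let $\psi:\mathbb R^d\to[0,1]$ be smooth, supported in the interior of $\mathcal B$, and equal to $1$ on $\frac12\mathcal B$. Put $\psi_1(\boldsymbol u)=\psi(2\boldsymbol u)$.

Inserting $\psi$ into the sum changes it by $O(e^{N(-\eta+|\im\boldsymbol\zeta|)})$ for some $\eta>0$. By Poisson summation, the new sum is
\begin{equation}\label{poisson}
\frac{N^d}{\mathrm{covol}\,\Gamma}\sum_{\boldsymbol m\in\Gamma^*}z_{\boldsymbol m}\,J(\boldsymbol\zeta+\boldsymbol m),\qquad J(\boldsymbol\zeta)=\int_{\mathbb R^d}\psi\,\Psi_r\,e^{\ii N\boldsymbol\zeta\cdot\boldsymbol u}\,d\boldsymbol u,
\end{equation}
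where $|z_{\boldsymbol m}|=1$ and $z_{\boldsymbol 0}=1$.

We claim that for every $\kappa>0$ there is an $\eta>0$ such that
\begin{equation}\label{nonstationary}
J(\boldsymbol\zeta)=O\big(|\re\boldsymbol\zeta|^{-d-1}e^{N(-\eta+|\im\boldsymbol\zeta|)}\big)\qquad\text{for }|\re\boldsymbol\zeta|\geqslant\kappa.
\end{equation}
Let $\boldsymbol w=\re\boldsymbol\zeta/|\re\boldsymbol\zeta|$, and integrate by parts $d+1$ times in the direction $\boldsymbol w$. This produces a factor of modulus at most $(N|\re\boldsymbol\zeta|)^{-d-1}$. By Cauchy's estimates, it replaces $\psi\Psi_r$ by a function that is $O(N^{d+1}|e^{Nh}|)$. Near the support of $\psi_1$, this function is holomorphic and obeys the same bound. We may therefore move the contour to $\boldsymbol u+\ii\tau\psi_1(\boldsymbol u)\boldsymbol w$ for a small $\tau>0$.

Since $h$ is real on $\mathbb R^d$, there is a constant $C_1>0$ with $\re h(\boldsymbol u+\ii\sigma\boldsymbol w)\leqslant h(\boldsymbol u)+C_1\sigma^2$ for small real $\sigma$. If $\tau\leqslant\kappa/(2C_1)$, the real part of the exponent on the new contour, divided by $N$, is thus at most
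$$h(\boldsymbol u)-\tfrac12\tau\kappa\,\psi_1(\boldsymbol u)+|\im\boldsymbol\zeta|.$$
The function $h-\frac12\tau\kappa\psi_1$ is continuous and negative on $\mathcal B$, which proves (\ref{nonstationary}).

Summing (\ref{nonstationary}) over $\Gamma^*$ proves (2). It also shows that, for small $\boldsymbol\zeta$, the terms of (\ref{poisson}) with $\boldsymbol m\neq\boldsymbol 0$ are together exponentially smaller than $|e^{N\widehat h(\boldsymbol\zeta)}|$.

It remains to treat $J(\boldsymbol\zeta)$ for small $\boldsymbol\zeta$. The phase $h(\boldsymbol u)+\ii\boldsymbol\zeta\cdot\boldsymbol u$ has a nondegenerate critical point $\boldsymbol u(\boldsymbol\zeta)=O(|\boldsymbol\zeta|)$ that depends holomorphically on $\boldsymbol\zeta$. Move the contour to $\boldsymbol u+\psi_1(\boldsymbol u)\boldsymbol u(\boldsymbol\zeta)$. There the real part of the phase is at most $\re\widehat h(\boldsymbol\zeta)-C_2|\boldsymbol u|^2$, with $C_2>0$ independent of $\boldsymbol\zeta$. This follows from Taylor's formula near $\boldsymbol u=\boldsymbol 0$, and from continuity in $\boldsymbol\zeta$ elsewhere. The saddle point approximation now gives (1), uniformly in $\boldsymbol\zeta$, with
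$$\widehat A(\boldsymbol\zeta)=\frac{(2\pi)^{d/2}}{\mathrm{covol}\,\Gamma}\,\frac{A(\boldsymbol u(\boldsymbol\zeta))}{\sqrt{\det\big(-\mathrm{Hess}\,h(\boldsymbol u(\boldsymbol\zeta))\big)}}.\qedhere$$
\end{proof}

\end{document}
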